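\documentclass{amsart}
\title[Elusive groups of square-free degree]{Elusive permutation groups of square-free degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amssymb,amsthm,amsmath}
\usepackage{hyperref}

\newtheorem{thrm}{Theorem}[section]
\newtheorem{lemma}[thrm]{Lemma}
\newtheorem{prob}[thrm]{Problem}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\AGL}{AGL}

\begin{document}

\begin{abstract}
A transitive permutation group is elusive if it contains no semiregular element. In 2007, Dobson, Malni\v{c}, Maru\v{s}i\v{c} and Nowitz proved that no $2$-closed group of square-free degree is elusive, and it has remained open whether the same holds for all groups of square-free degree. We show that it does not. There is a metabelian elusive group of degree $2\cdot3\cdot5\cdot7\cdot13\cdot29\cdot41$, every square-free integer divides a square-free elusive degree, and there are $x^{1-o(1)}$ square-free elusive degrees up to $x$. We also prove that there is no elusive group of degree $n$ when $\gcd(n,\phi(n))=1$.
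\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Throughout, groups are finite and transitive groups have degree at least $2$. A permutation is a {\bf derangement} if it fixes no point, and a non-identity permutation is {\bf semiregular} if all of its cycles have the same length. A transitive group contains a semiregular element exactly when it contains a derangement of prime order. If it contains none, it is called {\bf elusive}, and its degree is an {\bf elusive degree}.

Fein, Kantor and Schacher~\cite{FKS} proved that every transitive group has a derangement of prime-power order. They also noted that a prime order cannot always be achieved: for a Mersenne prime $p$, the group $\AGL(1,p^2)$ is elusive on the $p(p+1)$ lines of the affine plane. Interest in elusive groups grew out of Maru\v{s}i\v{c}'s question~\cite{Marusic} whether every vertex-transitive digraph has a semiregular automorphism, recently answered in the negative by Freedman and Lee~\cite{FL}. The reader will find many constructions in~\cite{CGJKKMN,CLMOX}, and the classification of the quasiprimitive elusive groups in~\cite{Giudici}.

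For square-free degrees, the known results all assert that semiregular elements exist. Dobson, Malni\v{c}, Maru\v{s}i\v{c} and Nowitz~\cite{DMMN} found them in every $2$-closed transitive group, and further cases were treated by Dobson and Maru\v{s}i\v{c}~\cite{DM}. In their work on Cayley numbers, Dobson and Spiga~\cite[Corollary~4.5]{DS} constructed an infinite set $S$ of primes such that no product of distinct elements of $S$ is an elusive degree. They record as open the general question: does every transitive group of square-free degree contain a semiregular element?

We answer this question in the negative. In fact, the square-free elusive degrees are plentiful.

\begin{thrm}\label{main}
There is an absolute constant $\kappa$ such that, for all sufficiently large $x$, at least
$$x\exp\left(-\kappa(\log x)^{2/3}\log\log x\right)$$
square-free integers $n\leq x$ are elusive degrees. Moreover, every square-free integer divides a square-free elusive degree.
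\end{thrm}

Cameron et al.~\cite{CGJKKMN} asked whether the elusive degrees have density zero. Theorem~\ref{main} shows that their counting function admits no upper bound of the form $x^{1-\varepsilon}$. It also shows that every prime divides a square-free elusive degree.

The groups in Theorem~\ref{main} are large and not solvable. There is also an explicit solvable example, which can be checked by hand.

\begin{thrm}\label{example}
There is a metabelian elusive group of degree
$$3\,245\,970=2\cdot3\cdot5\cdot7\cdot13\cdot29\cdot41.$$
\end{thrm}

The products $n$ considered by Dobson and Spiga satisfy three arithmetic conditions~\cite[Lemma~2.1]{DS}, one of which is $\gcd(n,\phi(n))=1$. Our last result shows that this condition is enough on its own. By Theorem~\ref{example}, it cannot be weakened to $n$ being square-free.

\begin{thrm}\label{cyclic}
If $\gcd(n,\phi(n))=1$, then every transitive group of degree $n$ contains a semiregular element.
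\end{thrm}

Only Theorem~\ref{cyclic} depends on the classification of the finite simple groups.

Our constructions deal with a prime divisor $t$ of the degree in one of two ways. The first is to make the Sylow $t$-subgroup a module in which every vector is conjugate into a given hyperplane, as in the example of Fein, Kantor and Schacher. The second is to use a non-split extension in which the derangements of order $t$ lift only to elements of larger order. Non-split extensions, in particular of two-dimensional linear groups, were used to build elusive groups by Chen, Lee, Mitrovi\'c, O'Brien and Xia~\cite{CLMOX}.

The difficulty is that, in square-free degree, the non-split extension has to act faithfully without adding a second factor $t$ to the degree. We let it act by scalars on a module of characteristic $p\equiv1\pmod t$. This brings in a larger prime $p$, which has to be dealt with in turn. We stop this regress with a pigeonhole argument that handles $p$ when $p-1$ has only small prime factors. The argument needs a $2$-transitive group whose degree is much larger than all the primes dividing its order, and we use $\PGL(3,q)$ for a carefully chosen prime $q$.

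\subsection{Structure of the paper}
Section~\ref{sec:basics} contains two lemmas on primes and three lemmas on group extensions. Theorems~\ref{main}, \ref{example} and~\ref{cyclic} are proved in Section~\ref{sec:proofs}. Section~\ref{sec:comments} lists what we have not been able to decide.

\section{Basics}\label{sec:basics}

\subsection{Number theory}

The letters $\ell,p,q,r,t$ always denote primes. Besides the Bombieri--Vinogradov theorem and the Brun--Titchmarsh inequality (see~\cite{IK}), we need two results.

The first is due to Alford, Granville and Pomerance~\cite[Introduction and Theorem~2.1]{AGP}. Let $0<B<5/12$. For every large $x$ there is a set $\mathcal{D}_B(x)$ of $O_B(1)$ integers, each exceeding $\log x$, such that
\begin{equation}\label{eq:AGP}
\pi(z;d,1)\geq\frac{\pi(z)}{2\phi(d)}
\end{equation}
whenever $1\leq d\leq\min\{x^B,z/x^{1-B}\}$ and no member of $\mathcal{D}_B(x)$ divides $d$.

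The second is a sieve bound~\cite[Theorem~3.12]{HR}. Write
$$f(k)=\prod_{2<\ell\mid k}\frac{\ell-1}{\ell-2},\qquad C_2=\prod_{\ell>2}\left(1-\frac1{(\ell-1)^2}\right).$$
Then, as $z\to\infty$ and uniformly in the even positive integer $k$,
\begin{equation}\label{eq:sieve}
|\{\ell\leq z\mid k\ell+1\textrm{ is prime}\}|\leq(8+o(1))\,C_2\,f(k)\,\frac{z}{(\log z)^2}.
\end{equation}

From now on $Q$ is a large real number, and $\mathcal{D}=\mathcal{D}_{0.415}(Q^{3.62})$. We call a prime $t$ {\bf admissible} if $t$ is odd, $t\leq Q^{1.502}$ and $t\notin\mathcal{D}$.

\begin{lemma}\label{leaf}
Let $Q$ be sufficiently large, let $t$ be admissible and let $E$ be a set of at most $(\log Q)^3$ primes. Then there is a prime $p\leq Q^4$ with $p\notin E$ and a factorisation $p-1=bc$ such that
\begin{description}
\item[(i)] $t\mid c$ and $c+1\leq Q^2/2$,
\item[(ii)] $b$ is square-free, and its prime divisors are at most $Q^2/2$ and do not lie in $E$.
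\end{description}
\end{lemma}

\begin{proof}
Put $y=Q^{2.12}$ and consider the primes $p=ta+1$ with $a\leq y$. As $3.62\cdot0.415>1.502$ and $3.62\cdot0.585<2.12$, we may apply Eq.~\eqref{eq:AGP} with $d=t$ and $z=ty$. Thus there are at least
$$(1-o(1))\frac{ty}{2(t-1)\log(ty)}=(1-o(1))\,\frac{t(t-2)}{(t-1)^2}\cdot\frac{f(t)y}{2\log(ty)}$$
such primes. If $t\leq Q^{1/2}$, then $t(t-2)/(t-1)^2\geq3/4$ and $\log(ty)\leq2.62\log Q$. Otherwise $t(t-2)/(t-1)^2=1-o(1)$ and $\log(ty)\leq3.622\log Q$. In both cases the number of primes is at least $0.135f(t)y/\log Q$.

Suppose that $a=k\ell$ with $\ell>Q^2/2$. Then $k$ is even and $k\leq K:=2Q^{0.12}$. We have $f(j)=\sum_{d\mid j}g(d)$, where $g$ is multiplicative, is supported on the odd square-free integers and has $g(\ell)=1/(\ell-2)$. Hence
$$\sum_{\substack{k\leq K\\ k\textrm{ even}}}\frac{f(k)}k\leq\frac12\sum_{j\leq K}\frac{f(j)}j\leq\frac{1+\log K}2\sum_d\frac{g(d)}d=\frac{1+\log K}{2C_2}.$$
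By Eq.~\eqref{eq:sieve} and $f(tk)\leq f(t)f(k)$, the number of our primes for which $a$ has this form is at most
$$(8+o(1))\,C_2f(t)\,\frac{y}{(2\log Q)^2}\cdot\frac{1+\log K}{2C_2}=(0.12+o(1))\frac{f(t)y}{\log Q}.$$
So for at least $0.01y/\log Q$ of our primes, all prime divisors of $a$ are at most $Q^2/2$.

Write $a=be$, where $b$ is the product of the primes outside $E$ that divide $a$ exactly once. Then $e$ lies in the set $\mathcal{E}$ of integers in which no prime outside $E$ has exponent $1$. The number of $a\leq y$ with $e\geq Q^{0.49}$ is at most
$$yQ^{-0.49/4}\sum_{e\in\mathcal{E}}e^{-3/4}\ll yQ^{-0.1225}\prod_{\ell\in E}(1-\ell^{-3/4})^{-1}\leq yQ^{-0.1225}\exp\left(O(|E|^{1/4})\right),$$
which is $o(y/\log Q)$. We may therefore choose $p\notin E$ such that $b$ satisfies {\bf (ii)} and $e<Q^{0.49}$. Then $c=te<Q^{1.992}$ satisfies {\bf (i)}.
\end{proof}

For a prime $q$ we write $m=m(q)=q^2+q+1$. Thus $|\PGL(3,q)|=q^3(q-1)^2(q+1)m$.

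\begin{lemma}\label{qr}
Let $w$ be sufficiently large, and let $Q$ be sufficiently large in terms of $w$. Then there are primes $q\in(Q,2Q]$ and $r\in(Q^2/2,Q^2]$ such that, with $s=(r-1)/2$,
\begin{description}
\item[(i)] $mq(q+1)rs$ is square-free and is divisible by $6$,
\item[(ii)] $rs$ is coprime to $|\PGL(3,q)|$, and in particular $r\equiv3\pmod4$,
\item[(iii)] every odd prime divisor of $mq(q+1)s$ is admissible,
\item[(iv)] no prime $\ell$ with $5\leq\ell\leq w$ divides $|\PGL(3,q)|$.
\end{description}
\end{lemma}

\begin{proof}
Let $W=36\prod_{5\leq\ell\leq w}\ell$. Let $\mathcal{Q}$ be the set of primes $q\in(Q,2Q]$ with $q\equiv5\pmod{36}$, $q\equiv3\pmod7$ and $q\equiv2\pmod\ell$ for all other $\ell$ with $5\leq\ell\leq w$. Let $\mathcal{R}$ be the set of primes $r\in(Q^2/2,Q^2]$ with $r\equiv-1\pmod W$. For $(q,r)\in\mathcal{Q}\times\mathcal{R}$, condition {\bf (iv)} holds, each of $2$ and $3$ divides $mq(q+1)$ exactly once, and $rs$ has no prime divisor up to $w$.

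Let $\mathcal{Q}_0$ consist of those $q\in\mathcal{Q}$ for which $m$ has a prime divisor $d\in[Q^{0.499},Q^{0.4995}]$. The polynomial $m$ has two roots modulo each prime $d\equiv1\pmod3$. By the Bombieri--Vinogradov theorem, the number of such pairs $(q,d)$ is therefore $(\log(0.4995/0.499)+o(1))|\mathcal{Q}|$. Each $q$ occurs in at most four pairs, so $|\mathcal{Q}_0|\geq10^{-4}|\mathcal{Q}|$. In the same way, the set $\mathcal{R}_0$ of those $r\in\mathcal{R}$ for which $r-1$ has a prime divisor in $[Q^{0.6},Q^{0.9}]$ has size at least $|\mathcal{R}|/10$.

Let $(q,r)\in\mathcal{Q}_0\times\mathcal{R}_0$. All prime divisors of $s\,|\PGL(3,q)|$ are at most $Q^{1.502}$, and so are different from $r$. Also, $\ell^2\mid m$ implies $\ell\leq Q^{0.8}$. Since $m$, $q$ and $q+1$ are pairwise coprime, the pair $(q,r)$ is as required unless some prime $\ell>w$ satisfies one of the following:
\begin{enumerate}
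\item[(a)] $\ell^2$ divides $q+1$ or $r-1$, or $\ell^2$ divides $m$ and $\ell\leq Q^{0.8}$;
\item[(b)] $\ell$ divides both $r-1$ and $|\PGL(3,q)|$;
\item[(c)] $\ell\in\mathcal{D}$ and $\ell$ divides $mq(q+1)(r-1)$.
\end{enumerate}
Suppose that $w<\ell\leq Q^{0.1}$. By the Brun--Titchmarsh inequality, the proportion of pairs in $\mathcal{Q}\times\mathcal{R}$ satisfying (a) or (b) is $O(\ell^{-2})$, and the proportion satisfying (c) is $O(\ell^{-1})$, with absolute implied constants. As $\mathcal{D}$ has $O(1)$ members, all exceeding $\log Q$, these primes exclude in total a proportion $O(1/w)+o(1)$.

For $\ell>Q^{0.1}$ we count integers instead of primes. Conditions (a) and (c) exclude in total $O(Q^{0.9})$ values of $q$ and $O(Q^{1.9})$ values of $r$. For each $q$, there are $O(1)$ primes $\ell>Q^{0.1}$ dividing $|\PGL(3,q)|$, so (b) excludes $O(Q^{1.9})$ values of $r$. These primes therefore exclude a proportion $o(1)$.

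For large $w$ and $Q$, the excluded proportion is less than $10^{-5}$, and so some pair in $\mathcal{Q}_0\times\mathcal{R}_0$ remains.
\end{proof}

\subsection{Group theory}

By a {\bf pair} $(G,H)$ we mean a group $G$ with a subgroup $H$. Its {\bf degree} is $|G:H|$. We let $G$ act on the left cosets $G/H$, and we do not assume that this action is faithful. A $t$-element is an element whose order is a power of $t$.

We say that $(G,H)$ is {\bf $t$-elusive} if, for every $t$-element $g\in G$ that is a derangement on $G/H$, the power $g^t$ acts non-trivially on $G/H$. This means precisely that the permutation group induced on $G/H$ has no derangement of order $t$. The condition is vacuous if $t$ does not divide the degree. Hence the induced group is elusive if and only if $(G,H)$ is $t$-elusive for every prime $t$ dividing the degree.

We also need a weaker notion. Let $\chi$ be a homomorphism from $H$ to a group of order $t$. We say that $\chi$ {\bf blocks} $t$ if, for every $t$-element $g\in G$ that is a derangement on $G/H$, the power $g^t$ acts non-trivially on $G/\ker\chi$.

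An {\bf extension of $(G,H)$ by $L$} is a pair $(G',H')=(L\rtimes G,\,L_0\rtimes H)$, where $L_0$ is an $H$-invariant subgroup of $L$. Its degree is $|L:L_0||G:H|$.

\begin{lemma}\label{inherit}
Let $(G',H')$ be an extension of $(G,H)$ by $L$, and let $t\nmid|L|$.
\begin{description}
\item[(i)] Every $t$-element of $G'$ that is a derangement on $G'/H'$ is conjugate to an element of $G$ that is a derangement on $G/H$.
\item[(ii)] If $(G,H)$ is $t$-elusive, then so is $(G',H')$.
\item[(iii)] If $\chi$ blocks $t$ for $(G,H)$, then its inflation $\chi'$ to $H'$ blocks $t$ for $(G',H')$.
\end{description}
\end{lemma}

\begin{proof}
Part {\bf (i)} holds because $G$ contains a Sylow $t$-subgroup of $G'$ and $H\leq H'$. The other parts follow, since the $G$-sets $G/H$ and $G/\ker\chi$ are quotients of $G'/H'$ and $G'/\ker\chi'$ respectively.
\end{proof}

A {\bf pigeonhole of size $N$} for $(G,H)$ consists of a subgroup $Y$ with $H\leq Y\leq G$ and an action of $Y$ on a set $\Delta$ of size $N$, such that $Y$ is transitive on the $2$-subsets of $\Delta$ and $H$ fixes two points of $\Delta$. If $Y$ is a pigeonhole for $(G,H)$, then $L\rtimes Y$, with $L$ acting trivially on $\Delta$, is one for any extension by $L$.

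The next lemma is our main tool. It turns ``blocks $t$'' into ``$t$-elusive'' while keeping the degree square-free.

\begin{lemma}\label{extension}
Let $Y$ be a pigeonhole of size $N$ for $(G,H)$, and let $p$ be a prime with $p-1=bc$. Assume that $b$ is square-free, that $\gcd(bp,|G|)=1$, and that $c+1$ and all prime divisors of $b$ are less than $N$. Let $\chi:Y\to\F_p^*$ be a homomorphism. Then there is an extension $(G',H')$ of $(G,H)$ by a group $L$ such that
\begin{description}
\item[(i)] its degree is $bp|G:H|$, and the primes dividing $|L|$ are those dividing $bp$,
\item[(ii)] it is $\ell$-elusive for every $\ell\mid bp$,
\item[(iii)] it is $t$-elusive if $\chi$ has order $t$ and the restriction $\chi|_H$ blocks $t$.
\end{description}
\end{lemma}

\begin{proof}
Let $\alpha,\alpha'\in\Delta$ be distinct points fixed by $H$, and let $\mu$ be the subgroup of $\F_p^*$ of order $b$. Let $y\in Y$ act on $U=\F_p^\Delta$ by permuting the coordinates and multiplying by $\chi(y)$, and let $V$ be the induced $\F_pG$-module. Then $G$ acts monomially on $V$. The coordinates of $V$ are indexed by a $G$-set $\Sigma$ containing $\Delta$, where $\Delta$ indexes the summand $U$. The group $D=\mu^\Sigma$ acts on $V$ by diagonal matrices, and $G$ acts on $D$ by permuting coordinates, compatibly with these actions. Put
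$$L=V\rtimes D,\qquad V_0=\{v\in V\mid v_\alpha=v_{\alpha'}\},\qquad D_0=\{d\in D\mid d_\alpha=d_{\alpha'}\}.$$
Then $L_0=V_0\rtimes D_0$ is an $H$-invariant subgroup of index $bp$ in $L$. This defines $(G',H')$ and gives {\bf (i)}.

Let $\ell\mid b$. Every $\ell$-element of $G'$ is conjugate to some $d\in D$ with $d^\ell=1$. As $\ell<N$, two of the coordinates of $d$ indexed by $\Delta$ are equal. Some element of $Y$ moves these two positions to $\{\alpha,\alpha'\}$, and so conjugates $d$ into $D_0$.

Every $p$-element $v$ of $G'$ lies in $V$. The group $\mu$ has $c+1<N$ orbits on $\F_p$, so two of the coordinates of $v$ indexed by $\Delta$ lie in the same orbit. Conjugating by an element of $Y$ we may assume that these are $v_\alpha$ and $v_{\alpha'}$, and then an element of $D$ conjugates $v$ into $V_0$. Thus, for $\ell\mid bp$, no $\ell$-element is a derangement. This proves {\bf (ii)}.

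For {\bf (iii)}, note that $t$ divides $|G|$ and hence $t\nmid|L|$. By Lemma~\ref{inherit}, it suffices to consider a $t$-element $g\in G$ that is a derangement on $G/H$. Suppose that $g^t$ lies in the kernel $K$ of the action on $G'/H'$, and let $k$ be any $G$-conjugate of $g^t$. Then $k\in H$ and $[V,k]\leq V\cap K\leq V_0$. Since $k$ acts on $V/V_0$ as the scalar $\chi(k)$, we get $\chi(k)=1$. Hence $g^t$ acts trivially on $G/\ker(\chi|_H)$, a contradiction.
\end{proof}

Taking $b=1$ and $\chi=1$, we see that any prime $p<N$ not dividing $|G|$ can be adjoined to the degree.

It remains to find a starting point. Let $q\geq5$ be a prime and let $X=\PGL(3,q)$. Let $\Pi$ be the set of the $m$ points of the projective plane over $\F_q$, and let $\Omega$ be the set of the $mq(q+1)$ ordered pairs of distinct points. Fix $\omega=(\alpha,\alpha')\in\Omega$.

\begin{lemma}\label{PGL}
There is a surjective homomorphism $\tilde X\to X$, whose kernel has order divisible only by odd primes dividing $|\Omega|$, with the following properties. Let $\tilde H$ be the preimage of the stabiliser $X_\omega$. Then $(\tilde X,\tilde H)$ is $2$-elusive, and for every odd prime $t$ dividing $|\Omega|$ there is a homomorphism $\chi_t$ on $\tilde H$ that blocks $t$.
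\end{lemma}

\begin{proof}
For each odd prime $t$ dividing $|\Omega|$ we construct a surjection $X_t\to X$ whose kernel is a $t$-group, and a homomorphism $\chi_t$ on the preimage of $X_\omega$ that blocks $t$. We then take $\tilde X$ to be the fibre product of the groups $X_t$ over $X$, and we inflate the $\chi_t$. An involution of $X$ lifts to an involution of $\GL(3,q)$, which has a $2$-dimensional eigenspace. So it fixes an element of $\Omega$. As $\tilde X\to X$ has kernel of odd order and $X$ is faithful on $\Omega$, the pair $(\tilde X,\tilde H)$ is $2$-elusive.

In checking that $\chi_t$ blocks $t$, we consider a $t$-element $g\in X_t$ whose image $x\in X$ is a derangement on $\Omega$. Thus $x$ fixes at most one point of $\Pi$. If $x^t\neq1$, then $g^t$ already acts non-trivially on $\Omega$. We may therefore assume that $x$ has order $t$.

\smallskip
\noindent\textsc{Case $t\neq q$.} Let $\mathcal{L}=\{\Pi\}$ if $t\mid m$, and let $\mathcal{L}$ be the set of lines if $t\mid q+1$. In both cases $t\nmid|\mathcal{L}|$, every member of $\mathcal{L}$ has size divisible by $t$, and any two points lie in exactly one member of $\mathcal{L}$. Let $A$ be the set of functions $u$ from $\{(\beta,\Lambda)\mid\beta\in\Lambda\in\mathcal{L}\}$ to $\F_t$ such that
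$$\sum_{\beta\in\Lambda}u(\beta,\Lambda)=1\qquad\textrm{for every }\Lambda\in\mathcal{L}.$$
The wreath product $\F_t^\Omega\rtimes X$ acts on $A$ as follows. The group $X$ acts naturally. The basis vector of $\F_t^\Omega$ indexed by $(\beta,\beta')$ adds $1$ to $u(\beta,\Lambda)$ and subtracts $1$ from $u(\beta',\Lambda)$, where $\Lambda$ contains $\beta$ and $\beta'$. The base group $\F_t^\Omega$ is transitive on $A$. Hence the stabiliser $X_t$ of an element of $A$ maps onto $X$, with kernel a $t$-group.

Define $\chi_t(h,x')=h(\omega)$ for $(h,x')\in X_t$ with $x'\in X_\omega$. This is a homomorphism. Every non-identity element of the kernel of $X_t\to X$ has a conjugate on which $\chi_t$ is non-zero, so it suffices to prove that $g^t\neq1$.

Suppose that $g=(h,x)$ has order $t$. Then $h$ sums to zero on each cycle of $x$ on $\Omega$, as these cycles have length $t$. So $g$ is conjugate to $(0,x)$ in the wreath product, and $x$ fixes some $u\in A$. Now $x$ fixes some $\Lambda\in\mathcal{L}$. The number of its fixed points in $\Lambda$ is divisible by $t$ and is at most $1$, so it is $0$. As $u(\cdot,\Lambda)$ is constant on the cycles of $x$, its sum over $\Lambda$ is $0$, a contradiction.

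\smallskip
\noindent\textsc{Case $t=q$.} Regard each line $\Lambda$ as a $2$-dimensional vector space, and fix a free $\Z/q^2\Z$-module $\hat\Lambda$ of rank $2$ together with an identification $\hat\Lambda/q\hat\Lambda=\Lambda$. Let $X_q$ consist of all $(x',(x'_\Lambda)_\Lambda)$, where $x'\in X$ and $x'_\Lambda:\hat\Lambda\to\widehat{x'\Lambda}$ is an isomorphism, taken up to scalars, that lifts the restriction of $x'$ to $\Lambda$. This is a group under composition, and it maps onto $X$ with kernel a $q$-group.

Let $\Lambda$ be the line through $\alpha$ and $\alpha'$, and choose a basis of $\hat\Lambda$ lifting these two points. If $x'\in X_\omega$, then $x'_\Lambda$ is represented by a matrix $(a_{ij})$ with $a_{12}\equiv a_{21}\equiv0\pmod q$. The diagonal entries of such matrices are multiplicative modulo $q^2$. So $\chi_q=(a_{11}/a_{22})^{q-1}$ is a homomorphism to the subgroup of order $q$ of $(\Z/q^2\Z)^*$.

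The element $x$ fixes a line, on which it acts as a non-trivial unipotent element. Replacing $g$ by a conjugate, we may assume that this line is $\Lambda$ and that the $\Lambda$-component of $g$ is represented by $I+Z$, where
$$Z\equiv\begin{pmatrix}1&-1\\1&-1\end{pmatrix}\pmod q.$$
Then $Z^2\equiv0\pmod q$ and $Z^4=0$. As $q\geq5$, the binomial theorem gives $(I+Z)^q=I+qZ$. Therefore $\chi_q(g^q)=((1+q)/(1-q))^{q-1}=1-2q\neq1$.
\end{proof}

\section{Proofs of Theorems~\ref{main}, \ref{example} and~\ref{cyclic}}\label{sec:proofs}

\begin{proof}[Proof of Theorem~$\ref{main}$]
Let $w$, $Q$, $q$, $r$ and $s$ be as in Lemma~\ref{qr}, and let $(\tilde X,\tilde H)$ be as in Lemma~\ref{PGL}. Let $\mathcal{T}$ be the set of odd primes dividing $mq(q+1)s$. All of them are admissible.

\smallskip
\noindent\textsc{Step 1: the initial pair.} Let $C$ be a cyclic group of order $s^2$, and let $C^s$ be its subgroup of order $s$. Identify $C/C^s$ with the group of non-zero squares of $\F_r$. Let $M=\F_r^\Pi$, with $\tilde X$ permuting the coordinates and $C$ acting by scalars. Define $\delta:M\to\F_r$ by $\delta(v)=v_\alpha-v_{\alpha'}$, and put
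$$G_0=M\rtimes(\tilde X\times C),\qquad H_0=\ker\delta\rtimes(\tilde H\times C^s).$$
The degree of $(G_0,H_0)$ is $mq(q+1)rs$, which is square-free.

The orders of $M$, $\tilde X$ and $C$ are pairwise coprime. Since $r<m$, every $v\in M$ has two equal coordinates, and so is conjugate into $\ker\delta$. Thus $(G_0,H_0)$ is $r$-elusive.

The pair $(G_0,H_0)$ is an extension of $(\tilde X,\tilde H)$ by $M\rtimes C$. By Lemma~\ref{inherit}, it is $2$-elusive, and the inflation of $\chi_t$ blocks $t$ for each $t\in\mathcal{T}$ dividing $mq(q+1)$.

It is also an extension of $(C,C^s)$ by $M\rtimes\tilde X$. For $t\mid s$, let $\chi_t$ be a homomorphism from $C^s$ onto a group of order $t$. A $t$-element $g$ of $C\setminus C^s$ has order $t^2$, so $\chi_t(g^t)\neq1$. Hence the inflation of $\chi_t$ blocks $t$ in this case too.

\smallskip
\noindent\textsc{Step 2: two pigeonholes.} The subgroup
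$$Y_1=M\rtimes(\tilde H\times C)$$
acts on $\F_r$: here $v\in M$ translates by $\delta(v)$, the group $C$ multiplies by the squares, and $\tilde H$ acts trivially. As $-1$ is not a square modulo $r$, this action is transitive on $2$-subsets. The subgroup $H_0$ acts trivially, so $Y_1$ is a pigeonhole of size $r$. The subgroup
$$Y_2=M\rtimes(\tilde X\times C^s),$$
acting on $\Pi$ through $X$, is a pigeonhole of size $m$. Both sizes exceed $Q^2/2$.

If $t\in\mathcal{T}$ divides $mq(q+1)$, then $\chi_t$ extends to $Y_1$ through the projection $Y_1\to\tilde H$. If $t\mid s$, then $\chi_t$ extends to $Y_2$ through the projection $Y_2\to C^s$. So for every $t\in\mathcal{T}$ there is a homomorphism of order $t$, defined on a pigeonhole of size greater than $Q^2/2$, whose restriction to $H_0$ blocks $t$.

\smallskip
\noindent\textsc{Step 3: the primes in $\mathcal{T}$.} We treat the primes $t\in\mathcal{T}$ one at a time. Let $(G,H)$ be the pair constructed so far, and let $E$ be the set of primes dividing $|G|$. Lemma~\ref{leaf} gives a prime $p=bc+1$ with $t\mid c$ and $\gcd(bp,|G|)=1$. Regard $\chi_t$ as a homomorphism to $\F_p^*$, and apply Lemma~\ref{extension} with the pigeonhole on which it is defined.

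The new pair has square-free degree. It is $t$-elusive, and it is $\ell$-elusive for every $\ell\mid bp$. We have extended by a group of order coprime to $|G|$. So, by Lemma~\ref{inherit}, the new pair is $\ell$-elusive whenever $\ell\mid|G|$ and the old pair was. It also inherits both pigeonholes and all the blocking homomorphisms.

There are $O(\log Q)$ steps, and $bp\leq Q^8$ in each of them. Hence $|E|=O((\log Q)^2)$ throughout, as Lemma~\ref{leaf} requires. We end with a pair $(G_1,H_1)$ of square-free degree
$$n_1\leq\exp\left(O((\log Q)^2)\right)$$
which is $\ell$-elusive for every $\ell\mid n_1$. The set $E_1$ of primes dividing $|G_1|$ has size $O((\log Q)^2)$, and each of its members divides $n_1$ or $|X|$.

\smallskip
\noindent\textsc{Step 4: further primes.} Apply Lemma~\ref{extension} repeatedly with $b=1$ and $\chi=1$. This gives the following statement.
\begin{itemize}
\item[$(\ast)$] If $k$ is a product of distinct primes, each at most $Q^2/2$ and not in $E_1$, then $n_1k$ is a square-free elusive degree.
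\end{itemize}

Given a square-free integer $k_0$, choose $w\geq k_0$. By Lemma~\ref{qr}~{\bf (i)} and~{\bf (iv)}, each prime divisor of $k_0$ divides $n_1$ or lies outside $E_1$. By $(\ast)$, the least common multiple of $n_1$ and $k_0$ is a square-free elusive degree.

Finally, fix $w$, let $x$ be large and put $Q=\exp((\log x)^{1/3})$. Then $\log n_1=O((\log x)^{2/3})$. At least $Q^2/(5\log Q)$ primes are available in $(\ast)$. Let
$$j=\left\lfloor\frac{\log(x/n_1)}{2\log Q}\right\rfloor\leq(\log x)^{2/3}.$$
Every product $k$ of $j$ distinct available primes satisfies $n_1k\leq x$. The number of these products is at least
$$\left(\frac{Q^2}{5j\log Q}\right)^j\geq\frac{x}{n_1Q^2(5j\log Q)^j}=x\exp\left(-O\big((\log x)^{2/3}\log\log x\big)\right).\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{example}$]
Let $C$ be a cyclic group of order $2^4\cdot3^2\cdot5^2\cdot7^2$, and let $C_0$ be its subgroup of index $210$. We use the following data.
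$$\begin{array}{c|ccc}
p&13&29&41\\\hline
p+1&14&30&42\\
a_p&56&120&336\\
t_p&3&7&5
\end{array}$$
In each column we have
$$a_p\mid p^2-1,\qquad\frac{a_p}{\gcd(a_p,p-1)}=p+1,\qquad t_p\mid p-1,\qquad t_p\nmid a_p.$$
Choose $\xi_p\in\F_{p^2}$ of order $a_p$. Then $\langle\xi_p\rangle$ is transitive on the $1$-dimensional $\F_p$-subspaces of $\F_{p^2}$. Choose $\eta_p$ of order $t_p^2$ in a finite extension $K_p$ of $\F_p$. Let a fixed generator of $C$ act on $M_p=\F_{p^2}\otimes_{\F_p}K_p$ as $\xi_p\otimes\eta_p$. Since $p+1$ and $t_p$ divide $210$, the group $C_0$ acts on $M_p$ by scalars from $\F_p$.

Let $\lambda_p:\F_{p^2}\to\F_p$ and $\lambda_p':K_p\to\F_p$ be non-zero linear forms, and let $W_p$ be the kernel of $\lambda_p\otimes\lambda'_p$. Put
$$G=(M_{13}\times M_{29}\times M_{41})\rtimes C,\qquad H=(W_{13}\times W_{29}\times W_{41})\rtimes C_0.$$
Then $G$ is metabelian and $|G:H|=210\cdot13\cdot29\cdot41$.

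Let $p\in\{13,29,41\}$. Every $p$-element $v$ of $G$ lies in $M_p$. Put $u=(1\otimes\lambda'_p)(v)\in\F_{p^2}$, and choose $i$ with $\lambda_p(\xi_p^iu)=0$. As $\xi_p$ and $\eta_p$ have coprime orders, some element of $C$ acts on $M_p$ as $\xi_p^i\otimes1$. This element conjugates $v$ into $W_p$. Hence $(G,H)$ is $p$-elusive.

Let $t\in\{2,3,5,7\}$. By Lemma~\ref{inherit}, a $t$-element that is a derangement is conjugate to a generator $g$ of the Sylow $t$-subgroup of $C$. Take $p=41$ if $t=2$, and otherwise take the prime $p$ with $t_p=t$. Then $g^t$ acts on $M_p$ as a scalar different from $1$. Thus $[M_p,g^t]=M_p\not\leq H$, and $g^t$ is not in the kernel of the action on $G/H$. Hence $(G,H)$ is $t$-elusive, and $G$ induces an elusive group on $G/H$.
\end{proof}

For Theorem~\ref{cyclic} we use a result of Giudici~\cite[Theorem~1.4]{Giudici}. Suppose that a proper subgroup $J$ of a non-abelian simple group $T$ meets every $\Aut(T)$-class of elements of prime order in $T$. Then $T$ is $A_6$, $M_{11}$, $\mathrm{P}\Omega^+(8,2)$ or $\mathrm{P}\Omega^+(8,3)$.

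In this situation $|T:J|$ cannot be both odd and square-free. Indeed, by~\cite{Atlas}, no proper subgroup of odd index in $A_6$ has order divisible by $5$, no proper subgroup of odd index in $M_{11}$ has order divisible by $11$, and the two orthogonal groups have no proper subgroup of square-free index.

\begin{proof}[Proof of Theorem~$\ref{cyclic}$]
We may assume that $n>2$, so that $n$ is odd and square-free. Let $G$ be transitive of degree $n$ and let $R$ be its solvable radical. Choose normal subgroups $1=R_0\leq R_1\leq\cdots\leq R_h=R$ of $G$ with elementary abelian factors. Let $k_i$ be the size of the orbits of $R_i$, and let $K_i$ be the kernel of the action of $G$ on these orbits.

Since $n$ is square-free, $k_i/k_{i-1}$ is $1$ or a prime $p$. In the latter case, consider the $p$ orbits of $R_{i-1}$ inside an orbit of $R_i$. On these, the group induced by $K_i$ normalises the regular group of order $p$ induced by $R_i$. So $K_i/K_{i-1}$ embeds in a direct power of $\AGL(1,p)$. It follows that $K_i$ is solvable and that every prime divisor of $|K_i|$ divides $k_i\phi(k_i)$. By our hypothesis,
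\begin{equation}\label{eq:coprime}
\gcd(|K_i|,n/k_i)=1.
\end{equation}
A derangement of prime order on the $n/k_i$ orbits of $R_i$ has order dividing $n/k_i$. By Eq.~\eqref{eq:coprime}, it lifts from $G/K_i$ to a derangement of the same order in $G$. It therefore suffices to find such a derangement in some $G/K_i$.

If $R$ is transitive, then $n/k_i$ is prime for some $i$, and we are done.

Suppose that $R$ is intransitive. Then $K_h=R$, so $G/R$ is faithful on the orbits of $R$. Let $N\cong T^j$ be a minimal normal subgroup of $G/R$, where $T$ is non-abelian and simple. A point stabiliser $N_\beta$ is a proper subgroup of $N$ of odd square-free index. If $N_\beta$ projected onto every factor, then it would be a direct product of diagonal subgroups, and its index would be divisible by the even number $|T|$. So some projection $J$ of $N_\beta$ is a proper subgroup of $T$, and $|T:J|$ is odd and square-free.

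By Giudici's theorem, there is $y\in T$ of prime order with no $\Aut(T)$-conjugate in $J$. Every coordinate of every $G/R$-conjugate of $(y,\ldots,y)\in N$ is $\Aut(T)$-conjugate to $y$. So no such conjugate lies in $N_\beta$, and $(y,\ldots,y)$ is a derangement of prime order.
\end{proof}

\section{Comments}\label{sec:comments}

By~\cite{DMMN}, none of the groups in Theorems~\ref{main} and~\ref{example} is $2$-closed. Thus, for $x^{1-o(1)}$ square-free degrees up to $x$, the existence of a semiregular automorphism of a vertex-transitive digraph cannot be deduced from transitivity alone.

The group $\PGL(3,q)$ enters Theorem~\ref{main} for the following reason. In Step~3 the prime $t$ divides $c$, so Lemma~\ref{extension} needs a pigeonhole of size greater than $t$. The solvable pigeonhole $Y_1$ has prime size $r$, and cannot deal with the prime $r$ itself. The projective plane has about $Q^2$ points, whereas all primes dividing the order of its group can be kept below $Q^{1.502}$. We have no solvable substitute for it.

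The proof of Theorem~\ref{example} avoids this difficulty through a numerical coincidence. For every $t\in\{2,3,5,7\}$ there is a prime $p>7$ with $p\equiv1\pmod t$ and $p+1\mid210$. We are unable to prove that arbitrarily large sets of primes have the corresponding property.

\begin{prob}
Are there infinitely many square-free degrees of solvable elusive groups?
\end{prob}

All of our degrees are even. In Theorem~\ref{main} the factor $2$ comes from the ordered pairs of points, and in Theorem~\ref{example} it comes from $p+1$.

\begin{prob}
Is there an elusive group of odd square-free degree?
\end{prob}

Finally, we make no claim that the degree in Theorem~\ref{example} is as small as possible, nor that the lower bound in Theorem~\ref{main} is sharp.

\begin{prob}
Find the least square-free elusive degree, and determine the order of magnitude of the number of square-free elusive degrees up to $x$.
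\end{prob}

\end{document}
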